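\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{lem}[thrm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\AH}{\widehat{\mathcal{A}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\Bx}{\mathrm{Box}}

\title{Masures are causal buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masures are the Kac-Moody analogues of Bruhat-Tits buildings. Two points of a masure need not lie in a common apartment, and the existing definitions make up for this with an axiom at infinity. We show that no such axiom is needed. Up to a change of apartment system, masures are exactly the spaces which satisfy the two axioms of buildings for faces comparable under the Tits preorder, and in which this preorder has a cofinal chain. We then classify the maximal apartment systems. A Euclidean building has one, whereas a thick masure of infinite type has uncountably many, each with its own twin building at infinity. In indefinite type event horizons appear, and the masure of a Kac-Moody group over a local field is isomorphic to a proper part of itself. We also obtain a Birkhoff decomposition for the closure of this group in the automorphism group of the masure.
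\end{abstract}

\section{Introduction}

Gaussent and Rousseau \cite{GR08} introduced masures so that Kac-Moody groups over valued fields would have a geometry comparable to the Bruhat-Tits building \cite{BT72}. Rousseau axiomatized them in \cite{Rou11}, and the construction was extended in \cite{Rou16,Rou17}. They are the main tool in the theory of spherical and Iwahori-Hecke algebras of general Kac-Moody groups \cite{GR14,BGR16}.

A discrete Euclidean building is a union of apartments subject to two axioms.

\smallskip
(I1) Any two faces lie in a common apartment.

(I2) The intersection of two apartments is enclosed (that is, a finite intersection of half-apartments), and some isomorphism between the two apartments fixes it.
\smallskip

\noindent Its behaviour at infinity is a consequence of these axioms. In particular it has a unique maximal apartment system, and thus a canonical building at infinity \cite{Bro89}.

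For masures, Hébert proved (I2) in affine type and for apartments sharing a generic ray \cite{Heb20}, and later in general \cite{Heb22}. On the other hand (I1) is false. All the published definitions, from \cite{Rou11} to the recent account \cite{Heb26}, replace it with an axiom on germs of chimneys. This axiom postulates the Iwasawa, Bruhat and Birkhoff decompositions, so that the twin building at infinity is in effect part of the data.

A piece of (I1) does survive. The Tits cone $\T$ defines a preorder on each apartment. Rousseau proved that these preorders glue to a preorder on the masure, and that faces based at comparable points lie in a common apartment. Hecke algebras are defined in terms of this piece alone. We address two questions: does it characterize masures, and does it determine what lies at infinity? The answer is yes for the first and no for the second.

\medskip

Let $\A$ be the standard apartment. We assume throughout that its vectorial Weyl group $W^v$ is infinite. A \textbf{construction} is a set $\I$ covered by a family $\AC$ of apartments of type $\A$. We write $x\leq y$ if $y-x\in\T$ in some apartment. A local face is either a point $x$ or the germ at $x$ of a cone $x+F^v$, where $F^v$ is a vectorial face.

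\begin{definition}
A \textbf{causal building} is a construction satisfying the following axioms.

(C1) The relation $\leq$ is transitive, and two local faces based at points $x\leq y$ lie in a common apartment.

(C2) Let $F,F'$ be local faces of an apartment $A$, based at points $x,y$ with $y-x\in\T$. If an apartment $B$ contains $F$ and $F'$, then some isomorphism $A\to B$ fixes an enclosed subset of $A$ containing $F$ and $F'$.
\end{definition}

These axioms only involve bounded parts of apartments. We call two apartment systems \textbf{equivalent} if every chart of one coincides, on every bounded set, with a chart of the other. Our main result is the following.

\begin{thrm}\label{thmAxioms}
A construction is equivalent to a masure if and only if it is a causal building and satisfies:

(C3) There is a chain $\dots\leq p_{-1}\leq p_0\leq p_1\leq\cdots$ such that every point lies between two of its terms.
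\end{thrm}

Thus the axioms on sectors and chimneys, as well as (I2) in the directions outside the Tits cone, follow from conditions on comparable faces. To prove this we describe all the masures contained in a causal building. The apartment systems equivalent to $\AC$ are contained in a largest one, $\AH$. An \textbf{end} is a class of sector-germs of $\AH$, for the equivalence relation generated by ``having the same sign and lying in a common apartment''. Each apartment has one positive and one negative end. For a pair of ends $\omega=(\omega_+,\omega_-)$, let $\AC(\omega)$ be the set of apartments of $\AH$ having these two ends, and let $\I(\omega)$ be their union. The \textbf{past} $\I^-(\omega_+)$ is the union of the apartments with positive end $\omega_+$, and the \textbf{future} $\I^+(\omega_-)$ is defined symmetrically. An end \textbf{has a horizon} if its past (resp. future) is not the whole of $\I$.

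\begin{thrm}\label{thmEnds}
Let $(\I,\AC)$ be a causal building.
\begin{enumerate}
\item For every pair of ends $\omega$, one has $\I(\omega)=\I^-(\omega_+)\cap\I^+(\omega_-)$. If this set is nonempty, then $(\I(\omega),\AC(\omega))$ is a masure, and $\omega_+,\omega_-$ are the sets of chambers of its twin building at infinity.
\item The map $\omega\mapsto\AC(\omega)$ is a bijection from the set of pairs of ends without horizon onto the set of maximal masure structures on $\I$ equivalent to $\AC$. Every masure structure equivalent to $\AC$ is contained in exactly one of them.
\end{enumerate}
\end{thrm}

In particular, every positive end without horizon is twinned with every negative end. The next theorem shows that there are many ends, and that horizons separate the affine type from the indefinite type.

\begin{thrm}\label{thmThick}
Let $\I$ be a thick masure.
\begin{enumerate}
\item There are uncountably many positive ends without horizon. Hence $\I$ carries uncountably many equivalent maximal masure structures.
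\item If $\A$ is of indecomposable affine type, no end has a horizon.
\item If $\A$ is of indecomposable indefinite type, then for every $p\in\I$ there is a positive end whose past does not contain $p$.
\end{enumerate}
\end{thrm}

By (1), the system $\AH$ of a thick masure satisfies (C1)--(C3) but is not a masure. So the words ``equivalent to'' cannot be removed from Theorem~\ref{thmAxioms}.

Finally let $\I$ be the masure of a split Kac-Moody group $\mathbf G$ over a non-archimedean local field $\mathcal K$, with ring of integers $\mathcal O$. Let $G\subset\mathbf G(\mathcal K)$ be generated by the root groups and the bounded torus $\mathbf T(\mathcal O)$. Let $\widehat G$ be the group of permutations of $\I$ which agree with an element of $G$ on each finite subset. Let $\widehat B^{\pm}$ be the stabilizers in $\widehat G$ of the standard sector-germs $\pm\infty$.

\begin{thrm}\label{thmGroup}
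\begin{enumerate}
\item The group $\widehat G$ is transitive on the pairs of ends without horizon.
\item One has the Birkhoff decomposition $\widehat G=\bigsqcup_{w\in W^v}\widehat B^-w\widehat B^+$. The Bruhat decomposition fails: $\widehat G\neq\widehat B^+W^v\widehat B^+$.
\item In indecomposable indefinite type, there is an injective and non-surjective map $\I\to\I$ which agrees with an element of $G$ on each bounded subset of each apartment. Its image is the past of an end.
\end{enumerate}
\end{thrm}

Part (2) is an analogue, in every Kac-Moody type, of Birkhoff's factorization of holomorphic loops. Part (3) is reminiscent of Fatou-Bieberbach domains. A topology on $\mathbf G(\mathcal K)$ defined by fixators is studied in \cite{Heb23}. We do not know whether the maximal structures of an arbitrary masure are isomorphic.

\medskip

Several of our tools have known ancestors. The gluing of opposite sectors is condition (CO) of Parreau \cite{Par00} for Euclidean buildings, and Lemma~\ref{lemSundial} is a form of the sundial configuration of \cite{BSS14}. Proposition~\ref{propCut} and Lemma~\ref{lemOrder} are modelled on results of Hébert for masures \cite[Section 3]{Heb20}. The convexity argument of Proposition~\ref{propInter} is a variant of the one in \cite{Heb22}, which rests on the monotonicity of the slopes of retracted segments. Here these statements have to be obtained without any axiom at infinity. The causal vocabulary comes from Lorentzian geometry; it is used for Kac-Moody symmetric spaces in \cite{FHHK20}.

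The paper is organized as follows. Section~\ref{secFrame} fixes the framework. In Section~\ref{secComplete} we construct $\AH$ and glue opposite sectors. Section~\ref{secEnds} studies ends. Theorems~\ref{thmAxioms} and~\ref{thmEnds} are proved in Section~\ref{secMasure}, Theorem~\ref{thmThick} in Section~\ref{secThick} and Theorem~\ref{thmGroup} in Section~\ref{secGroup}.

\section{General framework}\label{secFrame}

\subsection{Standard apartment}

Our setting is that of \cite[Section 2]{Heb20}. Thus $\A=Y\otimes\R$ comes from a root generating system, whose simple roots $(\alpha_i)_{i\in I}$ and simple coroots $(\alpha_i^\vee)_{i\in I}$ are free families. We denote by $\Phi$ the set of real roots, by $\Phi^+$ the set of positive ones, by $r_i$ the simple reflections and by $C^v_f$ the fundamental chamber. The positive vectorial faces are the open faces of the cones $w.\overline{C^v_f}$, for $w\in W^v$. Their union is $\T$ and their opposites are the negative vectorial faces. We write $x\preceq y$ if $y-x\in\bigoplus_i\R_+\alpha_i^\vee$. We fix $\nu\in C_f^v\cap Y$.

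We use the following standard facts (see \cite[3.12]{Kac90} and \cite[Section 1]{Rou11}).

\smallskip
(F1) The cone $\T$ is convex and its interior $\mathring\T$ does not meet $-\T$. This interior is the union of the positive spherical faces, which include the chambers and the panels. Every $\xi\in\mathring\T$ lies in finitely many closed positive chambers, and has a neighborhood meeting no other.

(F2) Two chambers of the same sign are separated by finitely many root hyperplanes.

(F3) If $\lambda\in\overline{C^v_f}$ and $w\in W^v$, then $w.\lambda\preceq\lambda$. Moreover $w.\nu=\nu$ only if $w=1$.
\smallskip

The space $\A$ is equipped with an affine Weyl group $W=W^v\ltimes Q^\vee$, where $Q^\vee$ lies in the span of the coroots, and with a $W$-stable set of walls, whose directions are the $\ker\beta$, $\beta\in\Phi$. No discreteness is assumed. There is $L>0$ such that, for every $\beta\in\Phi$, every interval $]c,c+L]$ contains some $k$ for which $\beta^{-1}(k)$ is a wall. A half-apartment is a closed half-space bounded by a wall.

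We set $\Omega_n=(-n\nu+\overline{C_f^v})\cap(n\nu-\overline{C^v_f})$. We call a subset of $\A$ \textbf{bounded} if it lies in some $\Omega_n$, that is, if every root is bounded on it. A bounded set lies in a bounded enclosed set.

\subsection{Faces and chimneys}

Local faces, sector-germs and chimneys are filters. A set contains a filter if it is an element of it. A local chamber (resp. local panel) is a local face whose direction is a chamber (resp. a panel); the support of a local panel need not be a wall. The germs of the sectors $\pm C^v_f$ are denoted by $\pm\infty$.

An extended chimney is a filter $F+F^v$, where $F$ is a local face and $F^v$ is a vectorial face, called its direction. It is splayed if $F^v$ is spherical. Its germ is the filter of the sets containing $F+\xi+F^v$ for some $\xi\in\overline{F^v}$. Sector-germs are examples.

\begin{lem}\label{lemUltra}
Let $F$ be a local face or the germ of an extended chimney of $\A$, and let $P_1,\dots,P_k$ be enclosed. If every element of $F$ meets $\bigcup_jP_j$, then some $P_j$ contains $F$.
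\end{lem}

\begin{proof}
Let $H$ be a half-apartment, with root $\beta$. Then $F$ is contained in $H$ or in its complement. This is clear for a local face, and thus for a chimney on whose direction $\beta$ vanishes. For the other chimneys it holds after a translation in their direction. Hence if no $P_j$ contains $F$, the complement of $\bigcup_j P_j$ does.
\end{proof}

\subsection{Masures}

An apartment of type $\A$ is a set $A$ with a family $f\circ W$ of bijections $\A\to A$, called \textbf{charts}. Isomorphisms of apartments are the bijections compatible with the charts. Two isomorphisms which agree on a nonempty open set are equal. We use the following results.

\begin{thrm}[{\cite[Theorem 5.2]{Heb20}}]\label{thmHebert}
A construction is a masure in the sense of \cite{Rou11} if and only if it satisfies (I2) for the pairs of apartments sharing a generic ray, together with:

(MA iii') the germ of a splayed extended chimney lies in a common apartment with any local face and with any germ of an extended chimney.
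\end{thrm}

\begin{thrm}\label{thmKnown}
Let $\I$ be a masure.
\begin{enumerate}
\item The relation $\leq$ is transitive \cite[Th\'eor\`eme 5.9]{Rou11}. If two points lie in an apartment, so do any two faces based at these points \cite[Proposition 5.17]{Heb20}. Property (I2) holds \cite{Heb22}.
\item Suppose that $\I$ is thick, i.e.\ that every panel lies in at least three chambers. Then every half-apartment $H$ of an apartment $A$ is of the form $A\cap A'$ \cite[Lemma 4.24]{Heb20}. Moreover the halves of $A$ and $A'$ opposite to $H$ form an apartment \cite[Proposition 2.9]{Rou11}.
\end{enumerate}
\end{thrm}

By (1), a masure is a causal building. By (MA iii') it satisfies (C3), with $p_n=n\nu$ in any apartment.

\section{The complete system of apartments}\label{secComplete}

Until the end of Section~\ref{secMasure}, $(\I,\AC)$ is a causal building. The aim of this section is to enlarge $\AC$ so that opposite sectors can be glued.

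By (C2), a local face of $A$ which is contained in $B$ is a local face of $B$, with the same base point. Likewise the relation $x\leq y$ can be read in any apartment containing $x$ and $y$. The axioms are unchanged when $\leq$ is reversed, and we often treat only one sign.

\subsection{Boxes and flats}

If $x,y$ lie in an apartment and $y-x$ belongs to a vectorial face $F^v$, we set $\Bx(x,y)=(x+\overline{F^v})\cap(y-\overline{F^v})$. This set contains $[x,y]$. It has nonempty interior when $F^v$ is a chamber.

\begin{lem}\label{lemBox}
Let $A,B$ be apartments and let $x\neq y$ be points of $A$ with $y-x\in F^v$.
\begin{enumerate}
\item If $x,y\in B$, then some isomorphism $A\to B$ fixes $\Bx(x,y)$.
\item If $]x,y]\subset B$, then $B$ contains the local face $germ_x(x+F^v)$, and hence $x$.
\end{enumerate}
\end{lem}

\begin{proof}
A root $\beta$ has constant sign on $F^v$, so its values on the box lie between $\beta(x)$ and $\beta(y)$. An enclosed set containing $x$ and $y$ therefore contains the box, and (1) follows from (C2). If $v\in F^v$ is small, then $x+v\in\Bx(x+\epsilon(y-x),y)$ for $\epsilon>0$ small enough. Thus (2) follows from (1).
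\end{proof}

A \textbf{flat} is a map $f:\A\to\I$ which coincides with a chart on each $\Omega_n$. Let $\AH$ be the set of images of flats. Two systems are equivalent if and only if they have the same flats.

\begin{lem}\label{lemFlat}
With the flats as charts, $(\I,\AH)$ is a causal building. It has the same local faces and the same preorder as $(\I,\AC)$.
\end{lem}

\begin{proof}
Let $f$ be a flat, and let $f_n$ be a chart which agrees with $f$ on $\Omega_n$. We first show that a local face $F$ of $\AC$ contained in $f(\A)$ is the image under $f$ of a local face of $\A$. We may assume that $F=germ_x(x+F^v)$ is not a point. Then $f(\A)$ contains an interval $]x,y]$ with $y\in x+F^v$. By Lemma~\ref{lemBox}(1), applied to the $f_n(\A)$, the map $f^{-1}$ is affine on every compact subinterval, and hence on $]x,y]$. So the closure of $f^{-1}(]x,y])$ lies in the interior of some $\Omega_n$. By Lemma~\ref{lemBox}(2), $F$ is a local face of $f_n(\A)$, and its base point is in the interior of $f_n(\Omega_n)$. The claim follows.

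Now let $f,g$ be flats whose images contain two local faces $F,F'$ which are comparable in $f(\A)$. Let $P$ be a bounded enclosed set whose interior contains the preimages of the base points under $f$ and under $g$. Apply (C2) to charts which agree with $f$ and $g$ on $P$. This gives $w\in W$ and an enclosed set $P'\supset f^{-1}(F\cup F')$ such that $f=g\circ w$ on $P'\cap P\cap w^{-1}P$. This is (C2) for flats.

If $f(\A)=g(\A)$, we apply this to the points $f(\pm n\nu)$. We obtain $f=g\circ w$ on $\Omega_n$, with $w$ independent of $n$. So the elements of $\AH$ are apartments of type $\A$. The remaining assertions are clear.
\end{proof}

\emph{From now on, apartments are the elements of $\AH$ and charts are flats}, unless otherwise stated. Lemma~\ref{lemBox} applies to them.

\begin{lem}\label{lemGerm}
Let $\s$ be a sector-germ of $A$, of direction $C^v$, and let $B$ be an apartment containing $\s$. Then $A\cap B$ is stable under the translations of $A$ by $\overline{C^v}$. There is a unique isomorphism $A\to B$ fixing $\s$, and it fixes $A\cap B$. If $B$ also contains the sector-germ of $A$ opposite to $\s$, then $B=A$.
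\end{lem}

\begin{proof}
Let $y\in A\cap B$ and $v\in C^v$. Then $y+tv\in B$ for large $t$. The boxes $\Bx(y,y+tv)$ increase to $y+\overline{C^v}$, and the isomorphisms fixing them are all equal. Two translates of $C^v$ meet in an open set, so this isomorphism does not depend on $y$. In the last case $A\cap B$ is stable under $\pm\overline{C^v}$, hence equal to $A$.
\end{proof}

Let $\s\subset A$. If $y$ and $\s$ lie in an apartment $B$, we denote by $\rho_{A,\s}(y)$ the image of $y$ under the isomorphism $B\to A$ fixing $\s$. By the lemma, it does not depend on $B$.

\subsection{Opposite local chambers}

Two local chambers based at the same point lie in an apartment, by (C1). They are \textbf{opposite} if their directions are opposite in it. By (C2) this does not depend on the apartment.

\begin{lem}\label{lemOpp}
Let $E$ be a local chamber based at $p$, and let $A$ be an apartment containing $p$.
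\begin{enumerate}
\item The apartment $A$ contains a local chamber opposite to $E$.
\item Suppose that $A$ contains a local panel $P$ of $E$, but not $E$. Then $E$ is opposite to both local chambers of $A$ which dominate the opposite panel $-P$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with the following observation. Let $B$ be an apartment containing a local chamber $D$ and a local panel $P$, both based at $p$ and of opposite signs. Let $E_1,E_2$ be the local chambers of $B$ dominating $P$, with $E_1$ on the same side of the support of $P$ as $D$. Let $E'\neq E_1$ be any local chamber of $\I$ dominating $P$. Then
\begin{equation}\label{eqFold}
\text{some isomorphism of apartments sends }(D,E_2)\text{ to }(D,E').
\end{equation}
Indeed, let $B'$ contain $D$ and $E'$. By (C2), an isomorphism $\phi:B\to B'$ fixes an enclosed set containing $D$ and $P$. A half-apartment containing $D$ and $P$ contains $E_1$, since a root which does not vanish on the direction of $P$ has the same sign on the direction of $E_1$. Thus $\phi$ fixes $E_1$. As $E'\neq E_1$ dominates $P$ in $B'$, we have $E'=\phi(E_2)$.

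For (2), apply \eqref{eqFold} with $B=A$, $E'=E$, and $D$ dominating $-P$. Then $E_2=-D$, whence the result.

For (1), let $D'$ be a local chamber of $A$ at $p$, of sign opposite to that of $E$. In an apartment $B$ containing $E$ and $D'$, let $\ell(D')$ be the number of root hyperplanes separating the directions of $D'$ and $-E$. It is finite by (F2) and independent of $B$ by (C2). If $\ell(D')>0$, one of these hyperplanes is the direction of a panel $P$ of $D'$. Then $D'$ and $E$ are on the same side of $P$. Let $D''$ be the other local chamber of $A$ dominating $P$. By \eqref{eqFold}, applied with $D=E$, $E_1=D'$ and $E'=D''$, we have $\ell(D'')=\ell(D')-1$. We conclude by induction.
\end{proof}

\subsection{Straight paths}

A \textbf{$\nu$-segment} is a map $t\mapsto f(x+t\nu)$, defined on an interval, where $f$ is a chart. A \textbf{$\nu$-path} is a map which is locally a $\nu$-segment. At each time, its backward and forward germs lie in local chambers, which we call its backward and forward chambers.

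By (C2), two $\nu$-paths which meet with opposite backward and forward chambers concatenate to a $\nu$-path. In particular, a $\nu$-path can be continued by a straight line in any apartment containing its last backward chamber.

\begin{prop}\label{propStraight}
Every $\nu$-path $\gamma:\R\to\I$ is a $\nu$-segment. Consequently, two closed sectors with the same base point and opposite germs at this point are opposite sectors of some apartment.
\end{prop}

\begin{proof}
By Lemma~\ref{lemBox}, an apartment containing the two endpoints of a $\nu$-segment contains it as a $\nu$-segment. By compactness and transitivity, $\gamma(s)\leq\gamma(t)$ whenever $s\leq t$.

Fix $a\in\R$ and let $t_0>a$ be the supremum of the $t$ such that $\gamma_{|[a,t]}$ is a $\nu$-segment. Suppose that $t_0$ is finite. By (C1), an apartment contains $\gamma(a)$ and the backward chamber at $\gamma(t_0)$. For $\epsilon$ small, it contains $\gamma_{|[a,t_0-\epsilon]}$ and $\gamma_{|[t_0-2\epsilon,t_0]}$ as overlapping $\nu$-segments. So $\gamma_{|[a,t_0]}$ is a $\nu$-segment. Next, an apartment contains $\gamma(a)$ and the forward chamber at $\gamma(t_0)$. It contains $\gamma_{|[a,t_0]}$, and then $\gamma_{|[t_0-\epsilon,t_0+\epsilon]}$ for $\epsilon$ small, again as overlapping $\nu$-segments. This contradicts the definition of $t_0$.

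Hence there are charts $f_n$ with $\gamma(t)=f_n(x+t\nu)$ on $[-n,n]$. By Lemma~\ref{lemBox} we can choose them so that $x$ is independent of $n$ and $f_{n+1}=f_n$ on $x+\Omega_n$. Their limit is a flat, which proves the first assertion.

For the second, concatenate the $\nu$-segments which leave the base point backwards in one sector and forwards in the other. An apartment containing this line contains both closed sectors, since they are unions of boxes with corners on the line.
\end{proof}

\section{Ends}\label{secEnds}

In this section we cut an apartment into finitely many pieces, each lying in an apartment with a given sector-germ of one of its ends. We then describe the past of an end.

Two sector-germs are \textbf{adjacent} if they lie in an apartment in which their directions are distinct chambers sharing a panel. Two sector-germs belong to the same end if and only if they are joined by a finite chain of adjacent ones. A half-apartment contains sector-germs of both signs, so two apartments which share a half-apartment have the same ends.

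\begin{lem}\label{lemSundial}
Let $\s,\s'$ be adjacent sector-germs and let $B$ be an apartment containing $\s$ but not $\s'$. Then $B$ is the union of two opposite half-apartments, each of which lies in an apartment containing $\s'$.
\end{lem}

\begin{proof}
Let $A$ contain $\s$ and $\s'$. Let $C,C'$ be their directions and $P^v$ be the common panel. Choose $p\in A\cap B$ and $v\in C'$. The ray $p+\R_+v$ of $A$ is not contained in $B$, since otherwise $B$ would contain $\s'$. By Lemma~\ref{lemBox}, it meets $B$ in a closed segment $[p,q]$. Thus $B$ does not contain the local chamber $E=germ_q(q+C')$. By Lemma~\ref{lemGerm}, it contains $q+\overline C$, hence $q+\overline{P^v}$, and an isomorphism $A\to B$ fixes this set. We use it to identify directions.

By (C2), $A\cap B$ contains an enclosed set containing $germ_q(q+P^v)$. One of the half-apartments defining this set does not contain $E$. Its wall passes through $q$, and its root is nonnegative on $P^v$ and negative on $C'$. So the hyperplane spanned by $q+P^v$ is a wall, in $A$ and in $B$.

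Let $C_1,C_2$ be the vectorial chambers of $B$ dominating $P^v$, and let $i\in\{1,2\}$. By Lemma~\ref{lemOpp}(2) and Proposition~\ref{propStraight}, an apartment $B_i$ contains the sector $q-\overline{C_i}$ of $B$ and the sector $q+\overline{C'}$ of $A$. Choose $v_i\in C_i$ and $\xi\in P^v$. For $t>0$, the apartment $B_i$ contains the points $q-tv_i$ and $q+t\xi$ of $B$, hence their box. All the simple roots of $C_i$ but one are positive on $\xi$. So the union of these boxes is the half-apartment of $B$ which contains $q-C_i$ and whose wall contains $q+P^v$.
\end{proof}

\begin{prop}\label{propCut}
Let $B$ be an apartment and let $\s$ belong to one of its ends. Then $B$ is a finite union of enclosed sets $P_j$ with the following property. For each $j$, there are an apartment $B_j$ containing $\s$ and having the same ends as $B$, and an isomorphism $B\to B_j$ fixing $P_j$.
\end{prop}

\begin{proof}
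We argue by induction on the length of a chain $\s_0\subset B,\s_1,\dots,\s_n=\s$ of adjacent sector-germs. We may assume $n\geq 1$ and $\s_1\not\subset B$. Lemma~\ref{lemSundial} gives $B=H_1\cup H_2$ with $H_i\cup\s_1\subset B_i$. The apartment $B_i$ has the same ends as $B$, and by Lemma~\ref{lemGerm} an isomorphism $B\to B_i$ fixes $H_i$. We apply the induction hypothesis to $B_i$ and intersect the resulting pieces with $H_i$.
\end{proof}

\begin{lem}\label{lemPast}
Let $A$ be an apartment with positive end $\omega_+$.
\begin{enumerate}
\item Let $p\in A$ and $y\leq p$. Then $A$ has a positive sector-germ $\s$, of direction $C^v$, such that $y$ and $\s$ lie in an apartment, every such apartment contains $p$, and $p-\rho_{A,\s}(y)\in\overline{C^v}$.
\item One has $\I^-(\omega_+)=\{y\in\I\mid y\leq p\text{ for some }p\in A\}$.
\end{enumerate}
\end{lem}

\begin{proof}
In an apartment containing $y$ and $p$, choose a closed negative sector based at $p$ and containing $y$. By Lemma~\ref{lemOpp}(1), $A$ has a sector $p+C^v$ whose germ at $p$ is opposite. By Proposition~\ref{propStraight}, the two sectors are opposite in an apartment, in which $p\in y+\overline{C^v}$. Now (1) follows from Lemma~\ref{lemGerm}, and it gives the inclusion $\supset$ in (2). Conversely, by Proposition~\ref{propCut}, a point of $\I^-(\omega_+)$ lies in an apartment with a positive sector of $A$. It is then smaller than some point of this sector.
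\end{proof}

\begin{lem}\label{lemJoin}
Let $\omega=(\omega_+,\omega_-)$ be a pair of ends. Then $\I(\omega)=\I^-(\omega_+)\cap\I^+(\omega_-)$. Every $\nu$-segment from a point of $\I^+(\omega_-)$ to a point of $\I^-(\omega_+)$ lies in an apartment of $\AC(\omega)$.
\end{lem}

\begin{proof}
Let $z\in\I^-(\omega_+)$ and let $D$ be a negative local chamber at $z$. Apply Lemma~\ref{lemOpp}(1) to an apartment containing $z$ with positive end $\omega_+$. We obtain a sector based at $z$, opposite to $D$ at $z$, whose germ at infinity is in $\omega_+$.

If $z$ also lies in $\I^+(\omega_-)$, take for $D$ the germ at $z$ of a sector going to $\omega_-$. Then $z\in\I(\omega)$ by Proposition~\ref{propStraight}. For a $\nu$-segment ending at $z$, take for $D$ its last backward chamber, and argue symmetrically at its origin. This extends the segment to a $\nu$-path defined on $\R$. An apartment containing this path belongs to $\AC(\omega)$.
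\end{proof}

\section{The masure of a pair of ends}\label{secMasure}

We fix a pair of ends $\omega$ with $\AC(\omega)\neq\emptyset$. The aim of this section is to verify the conditions of Theorem~\ref{thmHebert} for $\AC(\omega)$.

\subsection{Comparison of retractions}

We identify an arbitrary apartment of $\AC(\omega)$ with $\A$. For a sector-germ $\s$ of $\A$ we write $\rho_\s=\rho_{\A,\s}$, and we set $\rho_\pm=\rho_{\pm\infty}$. By Proposition~\ref{propCut}, $\rho_\s$ is defined on $\I(\omega)$. Moreover every $B\in\AC(\omega)$ is covered by finitely many enclosed sets, on each of which $\rho_\s$ agrees with an isomorphism $B\to\A$. In particular $\rho_\s$ is continuous on $B$.

\begin{lem}\label{lemOrder}
Let $y\in\I(\omega)$. Then $\rho_+(y)\preceq\rho_\s(y)\preceq\rho_-(y)$ for every sector-germ $\s$ of $\A$. In particular the $\rho_\s(y)$ lie in a compact set. One has $\rho_+(y)=\rho_-(y)$ if and only if $y\in\A$.
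\end{lem}

\begin{proof}
In an apartment of $\AC(\omega)$ containing $y$ and $+\infty$, let $\gamma:\R_+\to\I$ be the $\nu$-segment from $y$ towards $+\infty$. For $T$ large, $\gamma(T)=\rho_+(y)+T\nu\in\A$. The path $\rho_\s\circ\gamma$ is piecewise affine, with derivatives $w_t.\nu$ where $w_t\in W^v$. Hence
\[\rho_\s(y)-\rho_+(y)=\int_0^T(\nu-w_t.\nu)\,dt\succeq0\]
by (F3). The other inequality is symmetric, and compactness follows from the freeness of the simple coroots.

Suppose that $\rho_+(y)=\rho_-(y)$, and take $\s=-\infty$. Then $w_t=1$ for almost all $t$. So, in an apartment containing $-\infty$ and the beginning of $\gamma$, the direction of $\gamma$ is opposite to $-\infty$. We continue $\gamma$ backwards in this apartment. By Proposition~\ref{propStraight}, the resulting line lies in an apartment. This apartment contains $+\infty$ and $-\infty$, so it equals $\A$ by Lemma~\ref{lemGerm}. Thus $y\in\A$. The converse is clear.
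\end{proof}

\subsection{Intersection of two apartments}

\begin{lem}\label{lemSupport}
Let $B\in\AC(\omega)$ and $y_0\in B$. There are an isomorphism $\psi:B\to\A$ and an apartment $A'\in\AC(\omega)$ containing $y_0$, $+\infty$ and a sector-germ of $B$, such that $\rho_+\preceq\psi$ on $B$, with equality exactly on $B\cap A'$.
\end{lem}

\begin{proof}
Consider the sector based at $y_0$ with germ $+\infty$. By Lemma~\ref{lemOpp}(1), $B$ has a sector based at $y_0$ which is opposite to it at $y_0$. Let $\s$ be the germ at infinity of the latter, and let $A'$ contain both sectors. Let $\theta:A'\to\A$ be the isomorphism fixing $+\infty$. Then $\rho_+=\theta\circ\rho_{A',+\infty}$, and the restriction $\psi$ of $\theta\circ\rho_{A',\s}$ to $B$ is an isomorphism. The result is Lemma~\ref{lemOrder} for the apartment $A'$.
\end{proof}

\begin{prop}\label{propInter}
The system $\AC(\omega)$ satisfies (I2).
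\end{prop}

\begin{proof}
Let $B\in\AC(\omega)$ and $K=\A\cap B$. We may assume that $K$ is nonempty.

\emph{Convexity.} Let $y,z\in K$ and $t\in[0,1]$. Let $m$ and $m'$ be the barycenters $(1-t)y+tz$ computed in $B$ and in $\A$ respectively. Lemma~\ref{lemSupport} with $y_0=m$ gives
\[\rho_+(m)=\psi(m)=(1-t)\psi(y)+t\psi(z)\succeq(1-t)\rho_+(y)+t\rho_+(z)=m'.\]
Symmetrically $\rho_-(m)\preceq m'$. By Lemma~\ref{lemOrder}, $m\in\A$ and $m=m'$. So $K$ is convex in $B$, and the inclusion $\iota:K\to\A$ is affine.

\emph{Isomorphism.} Apply Lemma~\ref{lemSupport} with $y_0$ in the relative interior of $K$. The affine map $\psi-\iota$ on $K$ takes its values in the pointed cone $\bigoplus_i\R_+\alpha_i^\vee$, and it vanishes at $y_0$. Therefore it vanishes on $K$. So $\psi$ fixes $K$, and $K\subset A'$.

\emph{Encloseness.} We have $K=(B\cap A')\cap(A'\cap\A)$, and $A'$ shares a sector-germ with $B$ and one with $\A$. By Lemma~\ref{lemGerm}, it suffices to treat the case where $K$ has nonempty interior.

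Choose a finite set $\mathcal M$ of walls of $B$ such that $\rho_+$ and $\rho_-$ are affine on each connected component of the complement of $\bigcup_{M\in\mathcal M}M$. The set $K=\{\rho_+=\rho_-\}$ is closed and convex, so it is the closure of its interior. A component which meets $K$ meets it in a set with nonempty interior, so $\rho_+=\rho_-$ on the whole component. Hence $K$ is a finite union of closures of components. It is thus a convex polyhedron whose facets span elements of $\mathcal M$, and so it is enclosed.
\end{proof}

\subsection{Chimneys}

\begin{prop}\label{propChimney}
The system $\AC(\omega)$ satisfies (MA iii').
\end{prop}

\begin{proof}
Let $\RR$ be the germ of an extended chimney of $\A$ whose direction $F^v$ is spherical, say positive. Let $F$ be a local face or the germ of an extended chimney in an apartment of $\AC(\omega)$. Let $\Sigma$ be the finite set of sector-germs of $\A$ whose direction dominates $F^v$. By Proposition~\ref{propCut} and Lemma~\ref{lemUltra}, for each $\s\in\Sigma$ there is $B_\s\in\AC(\omega)$ containing $F$ and $\s$. We prove that one of the $B_\s$ contains $\RR$.

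The sets $\A\cap B_\s$ are enclosed by Proposition~\ref{propInter}. Every element of $\RR$ contains a ray $p_t=a+t\xi$, $t\geq0$, with $\xi\in F^v$. By Lemma~\ref{lemUltra}, it is enough to show that every such ray meets some $B_\s$.

The intersection $\bigcap_{\s\in\Sigma}B_\s$ is an element of the filter $F$, so it contains a point $y$. As $\xi\in\mathring\T$, Lemma~\ref{lemPast}(2) shows that $y\leq p_t$ for $t$ large. Let $\s_t$, of direction $C_t$, be the sector-germ given by Lemma~\ref{lemPast}(1) for $p_t$. Then
\[\xi+\tfrac1t\big(a-\rho_{\s_t}(y)\big)\in\overline{C_t}.\]
By Lemma~\ref{lemOrder}, the left-hand side tends to $\xi$. By (F1), for $t$ large we get $\xi\in\overline{C_t}$, that is $\s_t\in\Sigma$. The apartment $B_{\s_t}$ contains $y$ and $\s_t$, so it contains $p_t$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thmAxioms} and~\ref{thmEnds}}

\begin{proof}[Proof of Theorem~\ref{thmEnds}]
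(1) The equality is Lemma~\ref{lemJoin}. By Propositions~\ref{propInter} and~\ref{propChimney} and Theorem~\ref{thmHebert}, $\I(\omega)$ is a masure. By Proposition~\ref{propCut}, its sector-germs are all the elements of $\omega_+\cup\omega_-$. These are the chambers of its twin building at infinity \cite[Section 3]{Rou11}.

(2) Suppose that $\omega_+$ and $\omega_-$ have no horizon. Then $\I(\omega)=\I$. Let $f$ be a flat. By Lemma~\ref{lemJoin}, an apartment of $\AC(\omega)$ contains $f(\pm n\nu)$. By Lemma~\ref{lemBox}, one of its charts agrees with $f$ on $\Omega_n$. So $\AC(\omega)$ is equivalent to $\AC$.

Conversely, let $\AC'$ be a masure structure on $\I$ equivalent to $\AC$. Then $\AC'\subset\AH$. Any two sector-germs of $\AC'$ lie in an apartment, so $\AC'\subset\AC(\omega)$ for some $\omega$. These ends have no horizon, because $\AC'$ covers $\I$. As the $\AC(\omega)$ are pairwise disjoint, the result follows.
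\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAxioms}]
Suppose that a construction $\AC$ is equivalent to a masure $\AC'$. It has the same local faces and the same preorder as $\AC'$, and every bounded part of an apartment of $\AC'$ lies in an apartment of $\AC$. So it satisfies (C1) and (C3). It is contained in $\widehat{\AC'}$, so it satisfies (C2) by Lemma~\ref{lemFlat}.

Conversely, consider a causal building satisfying (C3). A $\nu$-path ending at a point $z$ can be extended as follows.

\smallskip
($\mathrm{E}_k$) Choose $n\geq k$ with $z\leq p_n$. By (C1), an apartment contains $p_n$ and the last backward chamber of the path. Continue the path in this apartment, for a time at least $1$, until it reaches a point larger than $p_n$. This is possible since its direction lies in $\mathring\T$.
\smallskip

Start from a $\nu$-segment defined on $]-\infty,0]$ and perform $(\mathrm E_1),(\mathrm E_2),\dots$ By Proposition~\ref{propStraight}, the resulting path lies in an apartment. By Lemma~\ref{lemPast}(2), the positive end of this apartment has no horizon. Symmetrically there is a negative end without horizon. We conclude by Theorem~\ref{thmEnds}(2).
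\end{proof}

\section{The ends of a thick masure}\label{secThick}

In this section $(\I,\AC)$ is a thick masure and $\omega_-$ is the negative end of its apartments. We prove the three parts of Theorem~\ref{thmThick} in turn. Thickness only involves bounded parts of apartments, so every equivalent masure structure is thick.

If $H$ is a half-apartment of $A$, Theorem~\ref{thmKnown}(2) provides apartments $A'$ and $A''$ with $A\cap A'=H$ and $A''=H^{\mathrm{op}}\cup\overline{A'\setminus H}$, where $H^{\mathrm{op}}$ is the half of $A$ opposite to $H$. We call $(A',A'')$ a \textbf{branching} along $H$.

\subsection{Counting ends}

Let $\omega_1,\omega_2,\dots$ be positive ends without horizon. We construct another one. Choose $\s_j\in\omega_j$. A $\nu$-path ending at a point $z$ can be extended as follows.

\smallskip
($\mathrm{B}_j$) In the thick masure $\AC(\omega_j,\omega_-)$, choose an apartment $A$ containing $\s_j$ and the last backward chamber of the path. By (F2), some root $\beta$ of $A$ is positive both on $\s_j$ and on the direction of the path. Choose a half-apartment $H=\{\beta\leq k\}$ with $\beta(z)<k$, and a branching $(A',A'')$ along $H$. Continue the path in $A'$ until it has left $H$.
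\smallskip

The apartment $A''$ contains $\s_j$, and the isomorphism $A''\to A$ fixing $\s_j$ maps $A'\setminus H$ into $H$. So the image of the path under $\rho_{A,\s_j}$ turns back at the wall of $H$. The same holds for any retraction centered at $\s_j$, since two of them differ by an isomorphism.

Now alternate the steps $(\mathrm E_k)$ and $(\mathrm B_j)$, so that each $k$ occurs and each $j$ occurs infinitely often. The resulting path $\gamma$ lies in an apartment whose positive end $\omega_+$ has no horizon. If $\omega_+=\omega_j$, then by Proposition~\ref{propCut} a subray of $\gamma$ lies in an apartment with $\s_j$. The retraction of $\gamma$ centered at $\s_j$ is then eventually affine, a contradiction. This proves Theorem~\ref{thmThick}(1).

\subsection{Affine type}

Here $\mathring\T=\{\delta>0\}$ for a linear form $\delta$ which vanishes on the coroots. It is $W$-invariant, so by (C2) it defines a function $\delta$ on $\I$. This function is unbounded above and below on every apartment of $\AH$. Theorem~\ref{thmThick}(2) is therefore a consequence of Lemma~\ref{lemPast}(2) and the following lemma. For loop groups, the lemma is a form of the Cartan decomposition \cite{Gar95,BK11}.

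\begin{lem}
If $y,z\in\I$ and $\delta(y)<\delta(z)$, then $y\leq z$.
\end{lem}

\begin{proof}
Let $A\in\AC$ contain $z$. Set $U=\{p\in A\mid\delta(p)>\delta(y)\}$ and $U'=\{p\in U\mid y\leq p\}$. A point of $U$ belongs to $U'$ as soon as it lies in an apartment with $y$. The set $U'$ is nonempty by Lemma~\ref{lemPast}(2). We show that it is open and closed in the connected set $U$.

Let $p\in U'$. An apartment contains $y$ and a negative local chamber of $A$ at $p$. It thus contains a point $p'\in U$ with $\delta(p')<\delta(p)$. Then $p'+\mathring\T$ is a neighborhood of $p$ contained in $U'$.

Let $(p_n)$ be a sequence in $U'$ converging to $p\in U$. Let $\s_n$, of direction $C_n$, be given by Lemma~\ref{lemPast}(1) for $p_n$. The vectors $p_n-\rho_{A,\s_n}(y)\in\overline{C_n}$ have level $\delta(p_n)-\delta(y)$. By Lemma~\ref{lemOrder} they lie in a compact subset of $\mathring\T$. By (F1), we may extract a subsequence along which $\s_n=\s$ is constant. An apartment of $\AC$ containing $y$ and $\s$ contains the corresponding $p_n$. Its intersection with $A$ is closed, so it contains $p$.
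\end{proof}

\subsection{Indefinite type}

By \cite[Theorem 4.3]{Kac90}, there are $\theta=\sum_in_i\alpha_i$, with all $n_i>0$, and $c>0$ such that $\theta(\alpha_i^\vee)\leq-c$ for all $i$. Then $\theta(\beta^\vee)\leq-c$ for all $\beta\in\Phi^+$. By (F3), $\theta\geq0$ on $\T$.

\begin{lem}\label{lemGame}
If $v\in\A$ and $\theta(v)<0$, then $\inf_{\beta\in\Phi^+}\beta(v)=-\infty$.
\end{lem}

\begin{proof}
We play the numbers game. Set $w_0=1$ and $w_{k+1}=r_{i_k}w_k$, where $i_k$ minimizes $\alpha_i(w_k.v)$. Let $\beta_k=w_k^{-1}.\alpha_{i_k}$ and $N=\sum_in_i$. By induction,
\[\beta_k(v)\leq\theta(w_k.v)/N<0\quad\text{and}\quad\theta(w_{k+1}.v)\leq(1+c/N)\,\theta(w_k.v).\]
So $\beta_k(v)\to-\infty$. Suppose that the positive roots made negative by $w_k$ are $\beta_0,\dots,\beta_{k-1}$. They are all negative on $v$, so $-\beta_k$ is not one of them. Hence $\beta_k$ is positive, and the same description holds for $w_{k+1}$.
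\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmThick}(3)]
Fix $T\geq1$ such that $T\alpha_i(\nu)>L$ for all $i$. Call a $\nu$-path ending at $z$ \textbf{escaping} if there are an apartment $A\in\AC$, identified with $\A$ by a chart, and a positive sector-germ $\s\subset A$, such that the path ends with a segment $[z-\epsilon\nu,z]$ of $A$ and
\[\theta(z-a)<0,\qquad\text{where }a=\rho_{A,\s}(p).\]
In this case $p\not\leq z$. Indeed, otherwise $\rho_{A,\s}$ would map the segment from $p$ to $z$ to a piecewise affine path with derivatives in $\T$, and $z-a$ would lie in $\T$.

In an apartment of $\AC$ containing $p$, the ray $t\mapsto p+t\nu$, $t\leq-1$, is escaping. We show that every escaping path has an escaping extension of length $T$.

By Lemma~\ref{lemGame} and (F2), there are roots $\beta\in\Phi^+$, positive on $\s$, for which $\beta(a-z)$ is arbitrarily large. For such a root, choose a wall $M=\beta^{-1}(k)$ with $\beta(z)<k\leq\beta(z)+L$. Let $(A',A'')$ be a branching along $H=\{\beta\leq k\}$, and let $\phi:A\to A'$ be the isomorphism fixing $H$. Extend the path by $t\mapsto\phi(z+t\nu)$, $0\leq t\leq T$. By the choice of $T$, it ends in $A'\setminus H\subset A''$.

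Use on $A''$ the chart which agrees with $\phi$ on $H^{\mathrm{op}}$. In this chart, the path ends at $z+T\nu$ with direction $\nu$. A point $x$ of $H^{\mathrm{op}}\subset A''$ has coordinate $x-(\beta(x)-k)\beta^\vee$, its mirror image in $M$. If $\beta(a-z)>L$, then $H^{\mathrm{op}}$ contains both $\s$ and $a$, so $\rho_{A'',\s}(p)=a$. The quantity to be estimated for $(A'',\s)$ is therefore
\[\theta\big(z+T\nu-a+(\beta(a)-k)\beta^\vee\big)\leq T\theta(\nu)-c\big(\beta(a-z)-L\big).\]
It is negative when $\beta(a-z)$ is large enough.

By iteration we obtain a $\nu$-path $\gamma:\R\to\I$ with $p\not\leq\gamma(t)$ for arbitrarily large $t$. It lies in an apartment, every point of which is smaller than $\gamma(t)$ for $t$ large. By Lemma~\ref{lemPast}(2), the past of the positive end of this apartment does not contain $p$.
\end{proof}

\section{Kac-Moody groups over local fields}\label{secGroup}

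Let $\I$ and $G$ be as in Theorem~\ref{thmGroup}. The masure $\I$ is thick, and $G$ acts on it by permuting the charts of $\AC$ transitively \cite{Rou16}. Let $\I_0$ be the $\mathbf G(\mathcal K)$-orbit of $0$. Its preimage under any chart is $Y$. For $x\leq y$, let $d^v(x,y)\in\overline{C^v_f}$ be the dominant conjugate of $y-x$. We use the finiteness theorem of Gaussent and Rousseau \cite[2.5]{GR14}: for $x,z\in\I_0$ and $\lambda,\mu\in Y\cap\overline{C^v_f}$,
\begin{equation}\label{eqFinite}
\{y\in\I_0\mid x\leq y\leq z,\ d^v(x,y)=\lambda,\ d^v(y,z)=\mu\}\ \text{ is finite.}
\end{equation}
Every point of $\I$ lies between $-m\nu$ and $m\nu$ for some $m$. It follows that $\I_0$ is countable.

Suppose that $y-x$ lies in a chamber. An element of $W$ fixing $x$ and $y$ is trivial. So by Lemma~\ref{lemBox}, two elements of $G$ which agree at $x$ and $y$ agree on $\Bx(x,y)$. Consequently an element of $\widehat G$ agrees with an element of $G$ on each such box, and $\widehat G$ permutes the flats.

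\begin{prop}\label{propLimit}
Let $f$ be a flat and let $\omega$ be the pair of ends of $f(\A)$. Then $f$ extends to a bijection $\phi:\I\to\I(\omega)$ which agrees with an element of $G$ on each finite set and on each bounded subset of each apartment.
\end{prop}

\begin{proof}
Choose $g_n\in G$ agreeing with $f$ on $\Omega_n$. Let $y\in\I_0$, with $-m\nu\leq y\leq m\nu$. For $n\geq m$, the points $g_n.y$ lie between $f(-m\nu)$ and $f(m\nu)$, at vectorial distances independent of $n$. By \eqref{eqFinite} they take finitely many values. By Lemma~\ref{lemPast}(2), the same argument applies to $g_n^{-1}.y$ for $y\in\I_0\cap\I(\omega)$.

After a diagonal extraction, all these sequences are eventually constant. Every apartment is an increasing union of boxes with nonempty interior and corners in $\I_0$. So $(g_n)$ is eventually constant on each bounded subset of each apartment, and so is $(g_n^{-1})$ for the apartments of $\AC(\omega)$. Let $\phi:\I\to\I$ and $\psi:\I(\omega)\to\I$ be the limits. Every $\phi(y)$ lies between two points of $f(\A)$, so $\phi(\I)\subset\I(\omega)$. The maps $\phi$ and $\psi$ are inverse to each other, and $\phi$ extends $f$.
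\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGroup}]
(1) If the ends of $f(\A)$ have no horizon, the map $\phi$ of Proposition~\ref{propLimit} belongs to $\widehat G$. It sends the ends of $\A$ to those of $f(\A)$.

(2) Let $g\in\widehat G$. The ends of $g.(+\infty)$ and $-\infty$ have no horizon. By Theorem~\ref{thmEnds}, these two sector-germs lie in an apartment $A$. The isomorphism $\A\to A$ fixing $-\infty$ extends to an element $b\in\widehat B^-$, by Proposition~\ref{propLimit}. Then $b^{-1}g.(+\infty)=w.(+\infty)$ for some $w\in W^v$, so $g\in\widehat B^-w\widehat B^+$.

For disjointness, suppose that $bw.(+\infty)=w'.(+\infty)$ with $b\in\widehat B^-$. The isomorphism $\A\to b.\A$ fixing $-\infty$ has the same linear part as $b$, and it fixes $\A\cap b.\A$ by Lemma~\ref{lemGerm}. So $b$ stabilizes $w'.(+\infty)$, and $w=w'$.

Finally, $\widehat B^+W^v\widehat B^+$ stabilizes the end of $+\infty$. The group $\widehat G$ does not, by (1) and Theorem~\ref{thmThick}(1).

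(3) Let $\omega_+$ be a positive end with a horizon, given by Theorem~\ref{thmThick}(3), and let $\omega_-$ be the negative end of $\A$. Then $\I(\omega)=\I^-(\omega_+)$ is a nonempty proper subset of $\I$. We apply Proposition~\ref{propLimit} to a chart of an apartment of $\AC(\omega)$.
\end{proof}

\end{document}
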